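\documentclass{amsart}
\usepackage{amsmath,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\renewcommand{\P}{\mathbf P}
\DeclareMathOperator{\Sym}{Sym}

\title[Free curves with ordinary singularities]{Free plane curves with ordinary singularities of bounded multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every degree, we construct a free plane curve whose singularities are ordinary points of multiplicity at most six. In infinitely many degrees, we lower the multiplicity to five. Thus a bound on the multiplicities does not bound the degree of a free curve with ordinary singularities. For multiplicity at most three, the degree is at most nine. Multiplicity four is the only case left open, and there we give a necessary condition.
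\end{abstract}

\maketitle

\section{Introduction}

Free divisors were introduced by Saito \cite{Saito}. A reduced curve $C=\{f=0\}\subset\P^2$ of degree $d$ is \emph{free} if its module of logarithmic derivations
\[
D(f)=\{\theta\in\operatorname{Der}_{\C}S \mid \theta f\in (f)\}
\]
is free over $S=\C[z_0,z_1,z_2]$. In that case $D(f)$ has a basis made of the Euler derivation and two derivations with homogeneous coefficients of degrees $d_1\le d_2$, called the \emph{exponents} of $C$. They satisfy $d_1+d_2=d-1$, and they determine the sum $\tau(C)$ of the Tjurina numbers of the singular points (see \cite{DimcaTjurina}):
\begin{equation}\label{eq:tau}
\tau(C)=(d-1)^2-d_1d_2\ \ge\ \tfrac34(d-1)^2.
\end{equation}

A free curve must therefore be very singular. The familiar infinite families achieve this with singular points that get worse as the degree grows. The line arrangement $(z_0^n-z_1^n)(z_1^n-z_2^n)(z_2^n-z_0^n)=0$ has three points of multiplicity $n$. Persson's maximizing curves \cite{Persson}, which are free by the work of Dimca and Pokora \cite{DimcaPokora}, have only double and triple points, but their Milnor numbers are unbounded. Recall that a singular point is \emph{ordinary} if its branches are smooth and pairwise transverse. One may ask whether finitely many kinds of ordinary points can ever be enough.

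\begin{question}\label{q:bounded}
Fix $m$. Is there a bound on the degree of a free plane curve all of whose singularities are ordinary points of multiplicity at most $m$?
\end{question}

Questions of this kind have been studied mainly for arrangements of lines and conics, where the results point towards boundedness. Janasz and Le\'sniak \cite{JanaszLesniak} proved that real free line arrangements with $m=4$ have only finitely many combinatorial types. Pokora \cite{PokoraQ} showed that no arrangement of smooth conics with $m=4$ is free. Further numerical constraints on conic--line arrangements are obtained in the recent papers \cite{PokoraBounds} and \cite{GollaPokora}. We know of no earlier example, for any $m$, in which the degree is unbounded.

We show that the answer to Question~\ref{q:bounded} is negative for every $m\ge5$.

\begin{theorem}[Propositions~\ref{prop:five} and \ref{prop:six} below]\label{thm:main}
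\leavevmode
\begin{enumerate}
\item\label{five} Let $N\ge3$ be of the form $a^2+ab+b^2$ with $a,b\in\Z$. There is a free curve of degree $5N$ with exponents $(2N-2,\,3N+1)$ whose singularities are
\[
N^2-1\ \text{nodes},\qquad \binom{N-1}{2}\ \text{ordinary triple points},\qquad N^2\ \text{ordinary quintuple points}.
\]
Its components are lines and rational cubics.
\item\label{six} For every $d\ge1$, there is a free curve of degree $d$ all of whose singularities are ordinary points of multiplicity at most $6$.
\end{enumerate}
\end{theorem}

For $m\le3$, a standard count gives $d\le9$ (Proposition~\ref{prop:three}). So Question~\ref{q:bounded} is decided for all $m\ne4$. We do not decide it for $m=4$. We prove only that such a curve must contain a line, and that its double and triple points are few compared with its lines (Proposition~\ref{prop:four}).

Our curves are unions of components of members of a pencil. That such unions are often free is known from the work of Vall\`es \cite{Valles} and Dimca \cite{DimcaPencils}, and we use a criterion of their kind. It requires every singular point of every member to lie on the curve. Each member that we include passes through all the base points, so the multiplicity there is essentially the number of singular members. A general pencil of degree $N$ has $3(N-1)^2$ singular members. The task is to find pencils of arbitrarily large degree with only five or six, while keeping the base points transverse and the singularities of the members ordinary and of small multiplicity.

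We find them by viewing $\P^2$ as the symmetric square of $\P^1$. A rational function $\phi$ on $\P^1$ gives the pencil $\phi(x)\phi(y)=\lambda$. Apart from $0$ and $\infty$, its singular values are products of two critical values of $\phi$, so there are few of them when the critical values lie in a small multiplicative group. Maps induced by isogenies of elliptic curves, in the manner of Latt\`es \cite{Milnor}, have this property and also have uniform ramification. These ingredients have precedents. Symmetric squares of rational maps appear in Ueda's work in dynamics \cite{Ueda}. Maps with few critical values were used by Beauville \cite{Beauville} to construct fibrations with few singular fibers, and by Chmutov \cite{Chmutov} to construct surfaces with many nodes.

The paper is arranged as follows. Section~\ref{sec:criterion} contains the freeness criterion, with a proof. In Section~\ref{sec:pencils}, we determine the singular members of the pencils above. In Section~\ref{sec:curves}, we choose $\phi$ and prove both parts of Theorem~\ref{thm:main}. Section~\ref{sec:low}, which is independent of the others, treats $m\le4$.

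The ground field is $\C$. Plane curves are reduced unless stated otherwise, but they may be reducible. We write $\mu_k\subset\C^*$ for the group of $k$th roots of unity. Local coordinates are analytic.

\section{A criterion for freeness in a pencil}\label{sec:criterion}

We identify a derivation of $S$ with the vector of its three coefficients, so that the Euler derivation is $z=(z_0,z_1,z_2)$. Saito's criterion \cite[Theorem~1.8]{Saito} states that homogeneous elements $z,\theta,\eta$ of $D(f)$ form a basis if $\det(z,\theta,\eta)$ is a non-zero constant multiple of the reduced polynomial $f$.

Throughout this section, $F$ and $G$ are forms of degree $N\ge2$. We denote the members of the pencil that they span by
\[
M_\lambda=\{F=\lambda G\}\ \text{ for }\lambda\in\C,\qquad M_\infty=\{G=0\}.
\]
We assume that
\begin{equation}\label{eq:setup}
\text{$M_0$ and $M_\infty$ meet transversely in $N^2$ points, and every member is reduced.}
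\end{equation}
Dehomogenizations of $F$ and $G$ are then local coordinates at each base point. Hence any $m$ distinct members meet there in an ordinary $m$-fold point.

Set $\theta=\nabla F\times\nabla G$, a derivation with coefficients of degree $2N-2$. Euler's relation gives
\begin{equation}\label{eq:cross}
z\times\theta=N\,(G\,\nabla F-F\,\nabla G).
\end{equation}
Let $I\subset S$ be the ideal generated by the three entries of $z\times\theta$, and let $Z\subset\P^2$ be the subscheme that it defines. By \eqref{eq:cross}, $Z$ is the zero scheme of the twisted $1$-form $G\,dF-F\,dG$. It has the following local description.
\begin{itemize}
\item At a base point, the form is $v\,du-u\,dv$ in local coordinates, so $Z$ is a reduced point.
\item Where $G\ne0$, the form is $G^2\,d(F/G)$, so $Z$ is cut out by the two partial derivatives of $F/G$. The same holds for $G/F$ where $F\ne0$.
\end{itemize}
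Thus $Z$ is supported on the base points and the singular points of the members. It is finite, because only finitely many members are singular and all are reduced. At a node of a member, $Z$ is a reduced point.

The next statement is a form of the criteria in \cite{Valles} and \cite{DimcaPencils}. For formulations in terms of the zero scheme of a derivation, see \cite{DiGennaro}, and also \cite{Foliations}. We include the short proof.

\begin{proposition}\label{prop:criterion}
Assume \eqref{eq:setup}. Let $C$ be a curve of degree $d$, each of whose components is a component of a member of the pencil. If $Z$ is a subscheme of $C$, then $C$ is free, and its exponents are $2N-2$ and $d-2N+1$, in some order.
\end{proposition}

\begin{proof}
Let $f$ be an equation of $C$. We first check that $\theta\in D(f)$. Let $h$ be an irreducible factor of $f$, and let $hh'$ be the equation of the member containing $\{h=0\}$. Since $\theta F=\theta G=0$, we have $h'\,\theta h+h\,\theta h'=0$. The member is reduced, so $h$ does not divide $h'$. Hence $h$ divides $\theta h$. This holds for all $h$, so $f$ divides $\theta f$.

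The ideal $I$ is generated by the maximal minors of the $2\times3$ matrix with rows $z$ and $\theta$, and it has height two. By the Hilbert--Burch theorem, $S/I$ is Cohen--Macaulay of dimension one. In particular, $I$ is saturated. The inclusion $Z\subset C$ therefore gives $f\in I$. So there is a vector $\eta$ of forms of degree $d-2N+1$ with
\[
f=(z\times\theta)\cdot\eta=\det(z,\theta,\eta).
\]

It remains to see that $\eta\in D(f)$. Evaluate at a vector lying over a point of $C\setminus Z$. There $z$ and $\theta$ are linearly independent, and both pair to zero with $\nabla f$. The determinant vanishes, so $\eta$ lies in their span, and hence $\eta f$ vanishes as well. Since $C\setminus Z$ is dense in $C$ and $f$ is reduced, $f$ divides $\eta f$. Saito's criterion now applies.
\end{proof}

\section{Pencils on the symmetric square and their singular members}\label{sec:pencils}

We identify $\P^2$ with $\Sym^2\P^1$ by sending the unordered pair $\{x,y\}$ to
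\[
(x_0y_0:x_0y_1+x_1y_0:x_1y_1).
\]
Forms of degree $N$ on $\P^2$ are then the same as symmetric forms of bidegree $(N,N)$ on $\P^1\times\P^1$. For $a\in\P^1$, the pairs containing $a$ form a line $L_a$. The only lines of this kind through the point $\{a,b\}$ are $L_a$ and $L_b$.

Let $(k,e)$ be either $(3,3)$ or $(4,2)$. We say that a map $\phi\colon\P^1\to\P^1$ of degree $N\ge2$ has \emph{type $(k,e)$} if all its critical values lie in $\mu_k$ and all its critical points have ramification index $e$. By the Riemann--Hurwitz formula, such a map has $N-1$ critical points if $e=3$, and $2N-2$ critical points if $e=2$.

Write $\phi=P/Q$, where $P$ and $Q$ are coprime binary forms of degree $N$. The \emph{pencil of $\phi$} is the one spanned by
\[
F=P(x)P(y)\qquad\text{and}\qquad G=Q(x)Q(y).
\]

\begin{proposition}\label{prop:pencil}
Let $\phi$ have type $(k,e)$. Then its pencil satisfies \eqref{eq:setup}, and $M_\lambda$ is smooth unless $\lambda\in\{0,\infty\}\cup\mu_k$. The singular points of the members are exactly those listed in Table~\ref{table:singularities}.
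\end{proposition}

\begin{table}[ht]
\caption{Singular points of the members of the pencil of $\phi$}\label{table:singularities}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|l|c|l|c|}
\hline
$e$ & Point $\{a,b\}$ & $\lambda$ & Singularity & Number\\
\hline
$2,3$ & $a\ne b$ zeros of $\phi$ & $0$ & node & $\binom N2$\\
$2,3$ & $a\ne b$ poles of $\phi$ & $\infty$ & node & $\binom N2$\\
$2$ & $a\ne b$ critical & $\phi(a)\phi(b)$ & node & $\binom{2N-2}2$\\
$3$ & $a\ne b$ critical & $\phi(a)\phi(b)$ & ordinary triple point & $\binom{N-1}2$\\
$3$ & $a=b$ critical & $\phi(a)^2$ & node & $N-1$\\
\hline
\end{tabular}
\end{table}

\begin{proof}
Neither $0$ nor $\infty$ is a critical value, so $\phi$ has $N$ distinct zeros and $N$ distinct poles. The member $M_0$ is the union of the lines $L_a$ with $\phi(a)=0$, and $M_\infty$ is the union of the lines $L_b$ with $\phi(b)=\infty$. No three of these $2N$ lines are concurrent. This gives the first two rows of the table. It also shows that $M_0$ and $M_\infty$ meet transversely, so every member is smooth at the base points.

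Let $\lambda\in\C^*$, and let $\{a,b\}\in M_\lambda$ be a point outside the base locus. Neither $F$ nor $G$ vanishes there, so $\phi(a),\phi(b)\in\C^*$ and $\lambda=\phi(a)\phi(b)$. A local equation of $M_\lambda$ is
\[
h=\log\frac{F}{\lambda G}=\log\frac{\phi(x)}{\phi(a)}+\log\frac{\phi(y)}{\phi(b)}.
\]
Let $e_a,e_b\in\{1,e\}$ be the ramification indices of $\phi$ at $a$ and $b$. Choose local coordinates $u$ at $a$ and $v$ at $b$ in which the two logarithms on the right equal $u^{e_a}$ and $v^{e_b}$. If $a=b$, use the same coordinate for both. Then
\[
h=u^{e_a}+v^{e_b}.
\]

Suppose that $a\ne b$. Then $(u,v)$ are local coordinates on $\P^2$. The member is singular exactly when $e_a=e_b=e$, and in that case it has an ordinary $e$-fold point.

Suppose that $a=b$. Then $s=u+v$ and $p=uv$ are local coordinates on $\P^2$, and
\[
h=\begin{cases}
s & \text{if } e_a=1,\\
s^2-2p & \text{if } e_a=2,\\
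s\,(s^2-3p) & \text{if } e_a=3.
\end{cases}
\]
The member is smooth in the first two cases and has a node in the third.

We have found all the rows of the table. Every member has finitely many singular points, so it is reduced. In the last three rows, $\lambda$ is a product of two elements of $\mu_k$, and so it lies in $\mu_k$.
\end{proof}

\begin{corollary}\label{cor:union}
Let $\phi$ have type $(k,e)$ and degree $N$. Let $\Lambda\subset\P^1$ be a set of $m$ points containing $\{0,\infty\}\cup\mu_k$. Then the curve $C_\Lambda=\bigcup_{\lambda\in\Lambda}M_\lambda$ is free of degree $mN$, with exponents
\[
(2N-2,\ (m-2)N+1).
\]
Its singularities are $N^2$ ordinary $m$-fold points and the points in Table~\ref{table:singularities}.
\end{corollary}

\begin{proof}
Distinct members meet only at the base points, which gives the list of singularities. We check that $Z\subset C_\Lambda$. At the base points and at the nodes, $Z$ is reduced, and these points lie on $C_\Lambda$. At a triple point, $C_\Lambda$ is given by $h=u^3+v^3$. The functions $h$ and $F/G$ have the same Jacobian ideal, so $Z$ is given by $(u^2,v^2)$, which contains $h$. Now apply Proposition~\ref{prop:criterion}.
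\end{proof}

\section{Free curves}\label{sec:curves}

We now supply maps of both types and deduce Theorem~\ref{thm:main}.

\subsection{The case of triple ramification}

Let $\omega=\exp(2\pi i/3)$ and $E=\C/\Z[\omega]$. Multiplication by $\omega$ fixes exactly three points of $E$, and they form a subgroup $T$. Let
\[
\pi\colon E\to E/\mu_3\cong\P^1
\]
be the quotient map, with the coordinate on $\P^1$ chosen so that $\pi(T)=\mu_3$.

Let $N=a^2+ab+b^2\ge3$, and put $\alpha=a-b\omega$. Multiplication by $\alpha$ is an unramified self-map of $E$ of degree $N$ that commutes with $\mu_3$. It descends to a map $\phi\colon\P^1\to\P^1$ of degree $N$ with
\[
\phi(\pi(x))=\pi(\alpha x).
\]
The ramification index of $\phi$ at $\pi(x)$ divides that of $\pi$ at $\alpha x$. The latter is $3$ if $\alpha x\in T$ and $1$ otherwise. So $\phi$ has type $(3,3)$.

\begin{proposition}\label{prop:five}
For this $\phi$, the curve
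\[
C=\{FG\,(F^3-G^3)=0\}
\]
has all the properties stated in Theorem~\ref{thm:main}\,\eqref{five}.
\end{proposition}

\begin{proof}
Apply Corollary~\ref{cor:union} with $\Lambda=\{0,\infty\}\cup\mu_3$. The curve is free with exponents $(2N-2,3N+1)$. It has $N^2$ ordinary quintuple points, $\binom{N-1}2$ ordinary triple points, and
\[
2\tbinom N2+(N-1)=N^2-1
\]
nodes.

We are left with the components. Those of $M_0$ and $M_\infty$ are lines. For $t\in T$, the involution $x\mapsto t-x$ commutes with $\mu_3$, so it descends to $\P^1$. These three involutions induce the three transpositions of the set $\pi(T)=\mu_3$. So do the three maps $w\mapsto\lambda/w$ with $\lambda\in\mu_3$. An automorphism of $\P^1$ is determined by its values at three points. Hence for each $\lambda\in\mu_3$ there is a $t\in T$ with $\pi(t-x)=\lambda/\pi(x)$.

A point $\{\pi(x),\pi(y)\}$ of $M_\lambda$ therefore satisfies $\pi(\alpha y)=\pi(t-\alpha x)$. After multiplying $y$ by a power of $\omega$, we have $\alpha(x+y)=t$. Thus $M_\lambda$ is covered by the images of the finitely many maps
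\[
\gamma_s\colon E\to\P^2,\qquad \gamma_s(x)=\{\pi(x),\pi(s-x)\},\qquad\text{where }\alpha s=t.
\]
The pullback of a line $L_c$ along $\gamma_s$ has degree $3+3=6$. The map $\gamma_s$ factors through the quotient of $E$ by $x\mapsto s-x$, which is a $\P^1$. So its image is a rational curve of degree $1$ or $3$.
\end{proof}

As a check, the listed singularities contribute $(N^2-1)+4\binom{N-1}{2}+16N^2=19N^2-6N+3$ to $\tau(C)$. This equals $(5N-1)^2-(2N-2)(3N+1)$, as \eqref{eq:tau} requires.

\subsection{The case of simple ramification}

Now let $\pi\colon E\to\P^1$ be the double cover branched over $\mu_4$. Take a ramification point as the origin of $E$, so that $\pi$ is the quotient by $\pm1$. For any $N\ge2$, a sublattice of index $N$ in the period lattice gives an isogeny $\psi\colon E'\to E$ of degree $N$. When $N=4$, we take $E'=E$ and let $\psi$ be multiplication by $2$.

Let $\pi'\colon E'\to\P^1$ be the quotient by $\pm1$. The isogeny descends to a map $\phi\colon\P^1\to\P^1$ of degree $N$ with
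\[
\phi\circ\pi'=\pi\circ\psi.
\]
Comparing ramification indices as before, we see that $\phi$ has type $(4,2)$. Corollary~\ref{cor:union} then gives a free curve of degree $6N$ with only nodes and ordinary sextuple points. To reach the other degrees, we remove a few of its components.

\begin{proposition}\label{prop:conic}
Let $N\ge3$. Each of the members $M_i$ and $M_{-i}$ contains a smooth conic.
\end{proposition}

\begin{proof}
Let $\lambda=\pm i$. The involution $w\mapsto\lambda/w$ permutes $\mu_4$ without fixed points. The translations of $E$ by the three points of order two descend to $\P^1$, and they induce all three fixed-point-free involutions of the branch set. Hence there is a $t\in E$ of order two with
\[
\pi(x+t)=\lambda/\pi(x).
\]

We claim that there is an $s\in E'$ with $\psi(s)=t$ and $2s\ne0$. If $N\ge5$, this holds because $\psi^{-1}(t)$ has more than four points. If $N=4$, every preimage $s$ satisfies $2s=t\ne0$. If $N=3$, the kernel of $\psi$ has odd order, so at most one of the three preimages is killed by $2$.

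Consider the map
\[
\gamma\colon E'\to\P^2,\qquad \gamma(x)=\{\pi'(x),\pi'(x+s)\}.
\]
Its image lies in $M_\lambda$, because $\pi(\psi x)\,\pi(\psi x+t)=\lambda$. The pullback of a line $L_c$ along $\gamma$ has degree $2+2=4$, and $\gamma$ is invariant under $x\mapsto-s-x$. So the image is an irreducible curve of degree at most two. For general $x$ and $c=\pi'(x)$, the line $L_c$ is different from the image and meets it in $\gamma(x)$ and $\gamma(x-s)$. These two points are distinct, since $2s\ne0$ and $2x\ne0$. The image is therefore an irreducible conic.
\end{proof}

\begin{proposition}\label{prop:six}
For every $d\ge1$, there is a free curve of degree $d$ with only ordinary singularities of multiplicity at most $6$. For $d\ge12$, it may be chosen with exponents $(2N-2,\,d-2N+1)$, where $N=\lceil d/6\rceil$.
\end{proposition}

\begin{proof}
Let $\Lambda=\{0,\infty\}\cup\mu_4$. For $d=12$, take $C_\Lambda$ with $N=2$.

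Let $d\ge13$, and write $d=6N-j$ with $N\ge3$ and $0\le j\le5$. Choose a line in $M_0$, a line in $M_\infty$, a smooth conic in $M_i$ and a smooth conic in $M_{-i}$. Some subset of these four curves has total degree $j$. Let $C$ be obtained from $C_\Lambda$ by removing the components in that subset. As a subcurve of $C_\Lambda$, it has only ordinary singularities of multiplicity at most $6$.

By Table~\ref{table:singularities}, the scheme $Z$ is reduced, and it consists of the base points and the nodes of the members. The base points lie on $M_1$, which is contained in $C$. From each member we have removed at most one component, and that component is smooth. So at least one of the two branches at each node survives in $C$. Therefore $Z\subset C$, and Proposition~\ref{prop:criterion} shows that $C$ is free with the stated exponents.

Finally, let $d\le11$, and write $d=a+b+1$ with $0\le a,b\le5$. Put
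\[
A=\prod_{r=1}^a(z_1-rz_0),\qquad B=\prod_{r=1}^b(z_2-rz_0).
\]
The line arrangement $z_0AB=0$ has no point of multiplicity greater than $6$. It is free by Saito's criterion, applied to $A\,\partial/\partial z_1$ and $B\,\partial/\partial z_2$.
\end{proof}

The same pencils show that a known lower bound on the first exponent cannot be improved for free curves of large degree. Dimca and Sernesi \cite[Theorem~2.1]{DimcaSernesi} bound the degrees of the Jacobian syzygies of a curve with weighted homogeneous singularities. For a free curve whose singularities are weighted homogeneous ordinary points of multiplicity at most $m$, their bound reads $d_1\ge 2d/m-2$. Hypersurfaces attaining bounds of this kind are studied by Sticlaru \cite{Sticlaru}.

\begin{corollary}\label{cor:sharp}
For every $m\ge5$, there are free curves of arbitrarily large degree $d$, with only weighted homogeneous ordinary singularities of multiplicity at most $m$, for which $d_1=2d/m-2$.
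\end{corollary}

\begin{proof}
Apply Corollary~\ref{cor:union} to the maps of type $(3,3)$ constructed above. We get $d=mN$ and $d_1=2N-2$. In suitable local coordinates, each singular point is defined by a homogeneous polynomial.
\end{proof}

\section{Low multiplicities}\label{sec:low}

Let $C$ be a curve of degree $d$ with only ordinary singularities, and let $n_r$ be the number of its $r$-fold points. Set $\chi=\sum(1-g_i)$, where the $g_i$ are the geometric genera of the components. The genus formula gives
\begin{equation}\label{eq:genus}
\sum_r r(r-1)\,n_r=d^2-3d+2\chi.
\end{equation}
An ordinary $r$-fold point has Milnor number $(r-1)^2$, and its Tjurina number is no larger. If $C$ is free, then \eqref{eq:tau} yields
\begin{equation}\label{eq:milnor}
\sum_r(r-1)^2\,n_r\ \ge\ \tfrac34(d-1)^2.
\end{equation}

\subsection{The case of multiplicity three}

The following count is standard, and we record it for completeness.

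\begin{proposition}\label{prop:three}
A free curve with only nodes and ordinary triple points has degree at most $9$.
\end{proposition}

\begin{proof}
For $r\le3$, we have $(r-1)^2\le\frac23r(r-1)$. Since $\chi\le d$, equation \eqref{eq:genus} gives
\begin{equation}\label{eq:triple}
\sum_r(r-1)^2\,n_r\le\tfrac23\,d(d-1).
\end{equation}
For $d\ge2$, comparison with \eqref{eq:milnor} gives $9(d-1)\le8d$.
\end{proof}

The nine lines $(z_0^3-z_1^3)(z_1^3-z_2^3)(z_2^3-z_0^3)=0$ attain the bound.

\subsection{The case of multiplicity four}

Here the leading terms in \eqref{eq:genus} and \eqref{eq:milnor} cancel, and the count no longer bounds the degree. It does restrict the components. The next statement extends the part of \cite{PokoraQ} that concerns ordinary singularities from conic arrangements to arbitrary curves.

\begin{proposition}\label{prop:four}
Let $C$ be a free curve with only ordinary singularities of multiplicity at most $4$, and let $\ell$ be the number of lines contained in $C$. Then
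\[
\ell\ \ge\ 1+\tfrac23\,(n_2+n_3).
\]
In particular, $C$ contains a line.
\end{proposition}

\begin{proof}
We have the identity
\[
4\,(n_2+4n_3+9n_4)=3\,(2n_2+6n_3+12n_4)-2\,(n_2+n_3).
\]
Substituting \eqref{eq:milnor} on the left and \eqref{eq:genus} on the right, we get
\[
6\chi\ \ge\ 3d+3+2\,(n_2+n_3).
\]
On the other hand, $\chi$ is at most the number of components, which is at most $\ell+(d-\ell)/2$. Thus $6\chi\le3d+3\ell$, and the inequality follows.
\end{proof}

\begin{remark}
The pencils used in Proposition~\ref{prop:five} have as few singular members as their singularities allow. Under \eqref{eq:setup}, the scheme $Z$ has length $c_2(\Omega_{\P^2}(2N))=4N^2-6N+3$. Subtracting the base points, we see that the Milnor numbers of the singular points of the members add up to $3(N-1)^2$. By \eqref{eq:triple}, whose proof does not use freeness, a member with only nodes and ordinary triple points contributes at most $\frac23N(N-1)$. So four such members are not enough once $N\ge10$. Whether free curves with ordinary singularities of multiplicity at most four have bounded degree remains open.
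\end{remark}

\end{document}
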